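# The order of the curvature-driven phase transition in holographic confining theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confining Einstein-scalar theories on a sphere have a low-curvature and a high-curvature branch of solutions, which meet at a critical solution. Below the Efimov bound, the transition between them has been reported to be of second order, or possibly higher. We determine its order for three- and four-dimensional boundaries. The second derivative of the free energy never has a finite jump. Unless it diverges, a continuous transition has order exactly $1+\lceil\delta\rceil\ge3$, where $\delta$ depends only on the dimension and on the IR exponent of the potential. The singular term is never absent, and it carries a logarithm when $\delta$ is an integer. In four dimensions, an explicit inequality on the potential guarantees a unique saddle at each curvature and a continuous transition. It shows that a model previously reported to have a second-order transition has a fifth-order one.

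## 1 Introduction

Holography describes a confining gauge theory by a geometry that ends in the IR. When the theory is put on a sphere, or on de Sitter space-time, the curvature competes with the confinement scale and can change the way the geometry ends. The simplest setting for this competition is Einstein-scalar theory,
$$I=M_{\rm p}^{d-1}\int d^{d+1}X\sqrt g\,\Big[R-\tfrac12(\partial\varphi)^2-V(\varphi)\Big],\qquad V\sim V_\infty e^{2b\varphi}\quad(\varphi\to\infty).\tag{1.1}$$
In flat space it confines, with an acceptable singularity, for $b_{\rm c}<b<b_{\rm G}$, where $b_{\rm c}=1/\sqrt{2(d-1)}$ and $b_{\rm G}=\sqrt d\,b_{\rm c}$ [5,6].

Kastikainen, Kiritsis and Nitti [1] classified the solutions on $S^d$ as functions of a dimensionless curvature $\mathcal R$. A low-curvature branch (type II) and a high-curvature branch (type III) meet at a single solution (type I) with curvature $\mathcal R_{\rm I}$. Above the Efimov bound $b_{\rm E}=2/\sqrt{(d-1)(9-d)}$ the branches spiral, and the transition found in [1] is of first order. Below it the transition may be continuous. In that case a linearized analysis gave
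$$F'_{\rm III}-F'_{\rm II}\propto\mathcal F_1(\mathcal R-\mathcal R_{\rm I})+\mathcal F_\delta(\mathcal R-\mathcal R_{\rm I})^\delta+\dots,\qquad \delta=\frac{(d-1)b+2\sqrt{1-b^2/b_{\rm E}^2}}{(d-1)b-2\sqrt{1-b^2/b_{\rm E}^2}},\tag{1.2}$$
with undetermined coefficients. The conclusion of [1] was conditional. The transition is of second order if $\mathcal F_1\neq0$, and of order $1+\lceil\delta\rceil$ if $\mathcal F_1=0$, $\mathcal F_\delta\ne0$ and $\delta$ is not an integer. A numerical fit favored the first option. Later papers describe the continuous transition as second order [3], or as second or higher order [2,4].

The same IR geometry governs Einstein metrics on products of spheres [7–9]. The closest analogue of our problem is the third-order topology change of probe D7-branes studied by Karch, O'Bannon and Yaffe [10]. Scaling arguments of that kind identify an exponent, but do not show that its coefficient is non-zero. In the present problem the coefficient can in fact vanish on one of the two branches.

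### 1.1 Summary of results

We take $d=3$ or $4$, and potentials obeying conditions (A1)–(A3) of Section 2.1. The solutions trace a curve $\Gamma$ in the plane of the curvature $\mathcal R$ and the vev $\mathcal C$. We write $F(\mathcal R)$ for the lowest free energy among the solutions with curvature $\mathcal R$.

**Existence of the transition.**

> **Result 1.** *For every $b_{\rm c}<b<b_{\rm G}$, the function $F$ is not analytic on $(0,\infty)$. It is continuously differentiable on $(0,\infty)$ if and only if there is exactly one solution for each $\mathcal R$. This never happens for $b>b_{\rm E}$.*

**Order of the transition.**

> **Result 2.** *Let $b<b_{\rm E}$. Suppose that $F$ is continuously differentiable near $\mathcal R_{\rm c}$ but not analytic there. Then one of the following holds.*
>
> *(i) $\Gamma$ has a vertical tangent at the dominant solution, and $|F''|\to\infty$ as $\mathcal R\to\mathcal R_{\rm c}$.*
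>
> *(ii) The dominant solution is of type I, so $\mathcal R_{\rm c}=\mathcal R_{\rm I}$, and on the branch $i={\rm II,III}$*
> $$F=F_{\rm reg}(\mathcal R)+\begin{cases}(\mathcal A_i+o(1))\,|\mathcal R-\mathcal R_{\rm I}|^{1+\delta},&\delta\notin\mathbb Z,\\ (\mathcal A+o(1))\,(\mathcal R-\mathcal R_{\rm I})^{1+\delta}\log|\mathcal R-\mathcal R_{\rm I}|,&\delta\in\mathbb Z.\end{cases}\tag{1.3}$$
> *The function $F_{\rm reg}$ is analytic and common to both branches, and the expansion can be differentiated any number of times. The amplitudes $\mathcal A_{\rm II}$ and $\mathcal A$ are never zero. The ratio $\mathcal A_{\rm III}/\mathcal A_{\rm II}$ depends only on $d$ and $b$.*

In case (ii), $F$ has $\lceil\delta\rceil$ continuous derivatives and the next one is unbounded. The order is therefore exactly $1+\lceil\delta\rceil\ge3$. In particular, $\mathcal F_1$ in (1.2) vanishes identically.

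**A criterion on the potential.**

> **Result 3.** *Let $d=4$, and let $V$ obey (A1), (A2) and*
> $$3VV''-2V'^2\le V^2\qquad\text{for all }\varphi\ge0.\tag{1.4}$$
> *Then (A3) holds and there is exactly one solution for each $\mathcal R>0$. It is of type II below $\mathcal R_{\rm I}$ and of type III above. The free energy is analytic away from $\mathcal R_{\rm I}$, and at $\mathcal R_{\rm I}$ it has the form (1.3).*

**Concrete examples.** Condition (1.4) can be met for every $b_{\rm c}<b\le1/2$, so every order from three upwards occurs. It also holds for the potential with $b=0.47$ used in [1], whose transition is thus of fifth order.

Section 2 sets up the equations. Section 3 describes the solutions near the type I solution, without linearizing. Section 4 derives Results 1 and 2, and Section 5 derives Result 3. Two technical steps are carried out in the appendices.

## 2 Holographic RG flows on the sphere

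### 2.1 The flow equations

Take $ds^2=du^2+e^{2A}\alpha^2ds^2_{S^d}$ and $\varphi=\varphi(u)$, and let $\kappa=(d-1)/\alpha^2$. The field equations are
$$2(d-1)\ddot A+\dot\varphi^2+2\kappa e^{-2A}=0,\qquad \ddot\varphi+d\dot A\dot\varphi=V',\qquad d(d-1)\dot A^2-\tfrac12\dot\varphi^2=U,\tag{2.1}$$
where $U\equiv d\kappa e^{-2A}-V>0$. Since $\dot A$ never vanishes, we use $A$ as the time, increasing towards the UV. Define
$$c=\sqrt{2d(d-1)},\qquad h=\frac{cV'}{2V},\qquad x=\tanh\theta=-\frac1c\frac{d\varphi}{dA},\qquad w=-\frac VU.\tag{2.2}$$
The constraint reads $d(d-1)\dot A^2(1-x^2)=U$, and the first equation gives $\ddot A/\dot A^2=-dx^2-(1-w)(1-x^2)$. Hence
$$\partial_A\varphi=-cx,\qquad \partial_A\theta=hw-(d-1+w)x,\qquad \partial_Aw=2w(1-w)(1-hx).\tag{2.3}$$
Flat slicing is the invariant plane $w=1$. A dynamical-system description of these flows, in other variables, was developed in [2].

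We make the following assumptions.

- **(A1)** $V$ is analytic and negative on $[0,\infty)$, with $V'<0$ for $\varphi>0$. Near the origin, $\ell^2V=-d(d-1)-\frac12\Delta_-\Delta_+\varphi^2+\dots$, with $0<\Delta_-<d/2$ and $\Delta_+=d-\Delta_-$.
- **(A2)** The function $h-h_\infty$, where $h_\infty=cb$, and all its derivatives are $O(e^{-\sigma\varphi})$ for some $\sigma>0$. The confining range is $\sqrt d<h_\infty<d$.
- **(A3)** The solutions listed in Section 2.2, including the flat one, stay at $\varphi>0$ and reach the UV fixed point with positive source.

This is the setting of [1]. Condition (A2) allows subleading exponentials with any smaller exponent, multiplied by powers of $\varphi$.

In the UV, $\varphi$ has a source term $\varphi_-e^{-\Delta_-A}$ and a vev term $\varphi_+e^{-\Delta_+A}$, in units $\ell=1$. As in [1], we set
$$\mathcal R=d\kappa\,\varphi_-^{-2/\Delta_-},\qquad \mathcal C\propto\varphi_+\varphi_-^{-\Delta_+/\Delta_-}.\tag{2.4}$$

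We use the Poincaré–Dulac theorem [11] twice. It states that an analytic vector field whose eigenvalues at an equilibrium lie in an open half-plane is analytically conjugate to a polynomial field containing only resonant monomials. At the UV point $(\varphi,x,w)=(0,0,1)$ the eigenvalues are $-\Delta_-,-\Delta_+,-2$. It follows that $(\mathcal R,\mathcal C)$ determine the orbit, and are analytic local coordinates on any section $\varphi=\varphi_1$ transverse to the flow. When logarithms are present, $\mathcal C$ is defined at the scale set by $\varphi_-$.

### 2.2 The three types of solutions

In our variables, the acceptable solutions of [1] have the following limits as $A\to-\infty$.

| Type | $\varphi$ | $x$ | $w$ |
|---|---|---|---|
| III | $\varphi_0$ | $0$ | $0$ |
| II | $\infty$ | $h_\infty/d$ | $1$ |
| I | $\infty$ | $1/h_\infty$ | $(d-1)/(h_\infty^2-1)$ |

It is convenient to trade $b$ for the real number $N>1$ defined by $h_\infty^2=d(d+N-1)/N$. This is the dimension of the internal sphere in the uplift of [1].

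For $h=h_\infty$, linearizing (2.3) at the type I point gives modes $e^{-\lambda_\pm A}$ with
$$\lambda^2-(d-1)\lambda+\frac{2(d-1)^2}{d+N-1}=0.\tag{2.5}$$
The roots are real for $b\le b_{\rm E}$, that is, for $d+N\ge9$. Their ratio is the exponent in (1.2):
$$\delta=\frac{\lambda_+}{\lambda_-}\ge1,\qquad d+N=5+2\delta+\frac2\delta.\tag{2.6}$$

As functions of $\varphi$, the two modes grow like $e^{\omega_\pm\varphi}$ with $\omega_\pm=b\lambda_\pm$. So exactly one solution tends to the type I point, and by (A2) it does so exponentially.

The type II point is a saddle, near which $1-w$ decays like $e^{-\nu_0\varphi}$ with $\nu_0=2(b-b_{\rm c}^2/b)$. We label both branches by a parameter $\tau$:
$$\text{type III:}\quad\tau=\varphi_0,\qquad\qquad\text{type II:}\quad\lim_{\varphi\to\infty}e^{\nu_0\varphi}(1-w)=e^{\nu_0\tau}.\tag{2.7}$$
Each branch depends analytically on $\tau$, with non-zero tangent. As $\tau\to0$, type III solutions tend to AdS and $\mathcal R\to\infty$. As $\tau\to-\infty$, type II solutions tend to the flat solution and $\mathcal R\to0$.

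## 3 Solutions near the type I solution

We first study the *frozen* system, in which $h$ is replaced by $h_\infty$. Each branch is then a single orbit in the $(x,w)$ plane, which we call a separatrix. We return to the full potential in Section 3.4.

### 3.1 The frozen system

Write $h$ for $h_\infty$, and define
$$\xi=\frac{h(1-hx)}{h-x},\qquad p=1-\frac{d+N}{N}\,w,\qquad dt=\frac{d}{d+N}\Big(1-\frac xh\Big)dA.\tag{3.1}$$
Then $\xi=h\tanh(\theta_{\rm I}-\theta)$, where $\tanh\theta_{\rm I}=1/h$, and $1-\xi=(h^2-1)x/(h-x)$. Equations (2.3) become
$$\partial_t\xi=(2L-\mu\xi^2)(p-\xi),\qquad \partial_tp=-2\xi(1-p)(1+\mu p),\tag{3.2}$$
where
$$2L=n+m-1,\qquad \mu=m/n,\qquad (n,m)=(d,N).$$
The type I point is the origin and the type III point is $(1,1)$.

The map $(\xi,p)\to-(N/d)(\xi,p)$ gives the same system with $(n,m)=(N,d)$, and sends the type II point to $(1,1)$. It is therefore enough to study the separatrix leaving $(1,1)$, for both choices of $(n,m)$. Its initial direction is
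$$1-\xi\simeq\frac{n-1}{n+1}\,(1-p).\tag{3.3}$$

On the rectangle $\mu\xi^2<2L$, $-1/\mu<p<1$, consider
$$H=-\frac{\log(2L-\mu\xi^2)}{\mu}-\frac{\mu\log(1-p)+\log(1+\mu p)}{\mu(1+\mu)}.\tag{3.4}$$
It diverges at the boundary and obeys $\partial_tH=-2\xi^2$. By LaSalle's principle, both separatrices converge to the origin. For integer $N$ this convergence is due to Böhm [7].

### 3.2 The direction of approach

Let $b\le b_{\rm E}$. The eigendirections at the origin are $\xi=k_\pm p$, where
$$k_-=1+1/\delta,\qquad k_+=1+\delta,\qquad k_-+k_+=k_-k_+=L.$$
The slow direction is $k_-$.

**Lemma 1.** *If $n>1+2/\delta$ and $\mu<2\delta$, the separatrix stays in $0<p<\xi<1$ and enters the origin along $\xi=k_-p$.*

*Proof.* Let $k=\xi(1-p)/[p(1-\xi)]$, so that $p=\xi/[k-(k-1)\xi]$. Substituting in (3.2) gives
$$[k-(k-1)\xi]\,\frac{\partial_tk}{k}=2(k-k_-)(k-k_+)-[2(k-1)-\mu]\,\xi\,[2k-(k-1)\xi].\tag{3.5}$$
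For $0<\xi<1$, the right-hand side is positive at $k=1$ and negative at $k=k_+$. The region between these two curves is therefore forward invariant. By (3.3) the separatrix starts inside it, at $k=(n+1)/(n-1)<k_+$.

At the origin, $k$ tends to $k_-$ or $k_+$. If $\delta>1$, the right-hand side of (3.5) is negative for all $k$ slightly below $k_+$, so the limit cannot be $k_+$. $\square$

By (2.6), for $d=3,4$ the hypotheses hold for type II when $\delta\ge1$, and for type III when $\delta>1$. The map relating the two cases reverses signs. Hence **for $b<b_{\rm E}$ the two separatrices arrive along the same slow direction, from opposite sides**.

### 3.3 The type II separatrix is not analytic

Lemma 1 leaves open the possibility that the separatrices join into one analytic curve, in which case there might be no transition at all.

This is a real possibility for a single branch. Take $d=4$ and $N=16/3$, so that $\delta=3/2$. The right-hand side of (3.5) then vanishes identically at $k=5/3$, and the type III separatrix is the analytic curve $\xi=5p/(3+2p)$. This is the continuation to real $N$ of the integrable cases of [12]. The other branch cannot behave in this way.

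**Lemma 2.** *For $d=3,4$ and $b\le b_{\rm E}$, the type II separatrix is not contained in a regular analytic curve through the origin.*

*Proof.* Here $(n,m)=(N,d)$, so $m\le4$ and $n>2\delta$. Put $\eta=\sqrt{\mu/2L}$. Then
$$\eta^2=\frac{m}{n(n+m-1)}\le\frac4{n(n+3)}<\frac4{(n+1)^2},\qquad\qquad 2\eta k_->\mu.\tag{3.6}$$
The last inequality is equivalent to $m\delta<2n$.

In terms of $\zeta=\xi/(1-\eta\xi)$, the separatrix solves
$$(1-p)(1+\mu p)\,\zeta\,\frac{d\zeta}{dp}=L(1+2\eta\zeta)\big[(1-\eta p)\zeta-p\big].\tag{3.7}$$
It is analytic at $p=1$, being the unstable manifold of an analytic saddle. It is analytic for $0<p<1$, because $\zeta>0$ there by Lemma 1. Write
$$\zeta=\frac{1-y(s)}{1-\eta},\qquad s=1-p,\qquad y=\sum_{j\ge1}y_js^j.\tag{3.8}$$
Appendix A shows that every $y_j$ is non-negative. By Pringsheim's theorem [13], a power series with non-negative coefficients and finite radius of convergence $\rho$ is singular at $s=\rho$.

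Suppose now that $\zeta$ is analytic at $p=0$. Then $\rho>1$. Throughout the interval $0\le s<\rho$, the function $\zeta(p)$ is increasing and concave, and it solves (3.7). Therefore
$$\zeta(p)\le k_-p\qquad\text{for }1-\rho<p<0.\tag{3.9}$$

Equation (3.7) is regular for $-1/\mu<p<0$ and $\zeta<0$, and it has the constant solution $\zeta=-1/2\eta$. By uniqueness, our solution stays above this constant. If $\rho<1+1/\mu$, it thus has a finite negative limit as $s\to\rho$ and continues analytically past that point. This contradicts Pringsheim's theorem, so $\rho\ge1+1/\mu$.

Letting $p\to-1/\mu$ in (3.9) now gives $k_-/\mu\le1/2\eta$, which contradicts (3.6). $\square$

### 3.4 The full potential

Near the type I point we use $\varphi$ as the independent variable. For $b\le b_{\rm E}$, the Poincaré–Dulac form of the frozen system is
$$\partial_\varphi Z_-=\omega_-Z_-,\qquad \partial_\varphi Z_+=\omega_+Z_++rZ_-^\delta,\tag{3.10}$$
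where $r=0$ unless $\delta$ is an integer. For $b>b_{\rm E}$ the normal form is linear, with complex eigenvalues.

For $b\le b_{\rm E}$, the separatrices take the form
$$Z_-=z_-e^{\omega_-(\varphi-\tau)},\qquad Z_+=\big[z_++rz_-^\delta(\varphi-\tau)\big]e^{\omega_+(\varphi-\tau)}.\tag{3.11}$$
The constants $r$ and $z_\pm^{\rm II,III}$ depend only on $d$ and $b$. Lemmas 1 and 2 give three facts about them.

- For $\delta>1$, the constants $z_-^{\rm II}$ and $z_-^{\rm III}$ are non-zero and of opposite sign. For $\delta=1$ we still have $z_-^{\rm II}\ne0$, since $Z_-=0$ is an analytic curve.
- If $\delta\notin\mathbb Z$, then $z_+^{\rm II}\ne0$, since $Z_+=0$ is an analytic curve.
- If $\delta\in\mathbb Z$, then $r\ne0$, since otherwise the type II separatrix would lie on the analytic curve $Z_+\propto Z_-^\delta$.

The subleading terms of the potential can be absorbed in the coordinates.

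**Lemma 3.** *For $\varphi\ge\varphi_1$, with $\varphi_1$ large, there are $\varphi$-dependent analytic coordinates $Z$ on a neighborhood of fixed size of the type I solution, in which the exact equations take the frozen normal form. As $\varphi\to\infty$ they converge, with all derivatives, to the normal coordinates of the frozen system.*

The proof is in Appendix B.

After a shift of $\varphi$ by $\tau$, the solution with label $\tau$ becomes the solution with label $0$ for the function $h(\,\cdot+\tau)$. By (A2), this function converges exponentially to $h_\infty$, together with all its derivatives, on every half-line bounded below. The solutions of types II and III are stable or unstable manifolds, and so depend smoothly on $h$.

Choose a constant $\ell_0$ such that, at $\varphi=\tau-\ell_0$, both frozen separatrices are well inside the neighborhood of Lemma 3. At that value of $\varphi$, the exact solution differs from the frozen one by an amount that tends to zero as $\tau\to\infty$, along with all its $\tau$-derivatives.

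From there down to $\varphi_1$ the normal form is exact. On the section $\varphi=\varphi_1$, equation (3.11) therefore holds with $z_\pm$ replaced by $z_\pm+o(1)$. Eliminating $\tau$ gives
$$Z_+=\begin{cases}(a_i+o(1))\,|Z_-|^\delta,&\delta\notin\mathbb Z,\\ (r/\omega_-+o(1))\,Z_-^\delta\log|Z_-|,&\delta\in\mathbb Z,\end{cases}\qquad\quad a_i=\frac{z_+^i}{|z_-^i|^\delta}.\tag{3.12}$$
The errors tend to zero together with all their derivatives with respect to $\log|Z_-|$. For $\delta=1$ we only need (3.12) on the type II branch.

In all cases, both branches converge to the type I solution as $\tau\to\infty$. For $b<b_{\rm E}$ they cover opposite signs of $Z_-$, and join into a regular $C^1$ curve. For $b>b_{\rm E}$, the same argument shows that each branch winds around the type I solution infinitely many times. Nothing in this section has used (A3).

## 4 Free energy and the quantum phase transition

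### 4.1 The free energy along the curve of solutions

Including the Gibbons–Hawking term, the on-shell action up to a cutoff $A_1$ is a constant multiple of
$$\int_{-\infty}^{A_1}\Omega\sqrt{1-x^2}\;dA,\qquad \Omega=e^{dA}\sqrt U.\tag{4.1}$$
Since $|\partial_A\varphi|<c$, we have $\Omega\lesssim e^{(d-h_\infty)A}+e^{(d-1)A}$ as $A\to-\infty$, uniformly for solutions near the type I solution. The boundary terms at the IR end therefore vanish. By dominated convergence, the free energy is continuous through the type I solution.

Holographic renormalization gives the standard relation between the free energy and the vev [1,14]. Along each branch,
$$dF=\big[\mathcal N_d\,\mathcal R^{-1-d/2}\,\mathcal C+f(\mathcal R)\big]\,d\mathcal R.\tag{4.2}$$
Here $\mathcal N_d$ is a non-zero constant. The function $f$ contains the anomaly and scheme terms, is analytic, and is the same for all solutions. For $d=4$, the normalization and scheme of [1] give $\mathcal N_4=2\mathcal N$ and $f=-\mathcal N/(96\mathcal R)$.

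By Sections 2 and 3, $\Gamma$ is an embedded arc running from $\mathcal R=0$ to $\mathcal R=\infty$. It is analytic except at the type I point.

Suppose that $F$ is $C^1$ on an interval, and use (4.2) to define a continuous function $\mathcal C_F(\mathcal R)$ from $F'$. For all but countably many $\mathcal R$, the dominant solution lies on a piece of $\Gamma$ that is an analytic graph over $\mathcal R$. The free energy of that piece touches $F$ from above, so the two have the same derivative. Hence $(\mathcal R,\mathcal C_F)\in\Gamma$ for these $\mathcal R$, and by continuity for all $\mathcal R$ in the interval. We conclude that **wherever $F$ is $C^1$, the graph of $\mathcal C_F$ is a subarc of $\Gamma$**.

### 4.2 Existence of the transition

If $F$ is $C^1$ on $(0,\infty)$, this subarc reaches both ends of $\Gamma$, so it is all of $\Gamma$. There is then one solution for each $\mathcal R$. Conversely, if $\Gamma$ is a graph, (4.2) shows that $F$ is $C^1$. For $b>b_{\rm E}$, the spiral prevents $\Gamma$ from being a graph.

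If $F$ were analytic, we would thus have $b\le b_{\rm E}$, and $\Gamma$ would be an analytic graph. The map $(Z_-,Z_+)\mapsto(\mathcal R,\mathcal C)$ on the section $\varphi=\varphi_1$ is an analytic local diffeomorphism. The type II branch would then lie in a regular analytic curve through $Z=0$. This contradicts (3.12), where $a_{\rm II}\ne0$ or $r\ne0$. Result 1 follows.

### 4.3 Order of the transition

Let $b<b_{\rm E}$, and let $F$ be $C^1$ near $\mathcal R_{\rm c}$. The graph of $\mathcal C_F$ is part of the $C^1$ curve $\Gamma$.

If its tangent at $\mathcal R_{\rm c}$ is vertical, (4.2) gives $|F''|\to\infty$, which is case (i). If the tangent is not vertical and the solution is not of type I, then $F$ is analytic at $\mathcal R_{\rm c}$.

What remains is the type I point with $K_1\equiv\partial\mathcal R/\partial Z_-\neq0$ at $Z=0$. The line $Z_+=0$ is then mapped to an analytic graph $\mathcal C=\mathcal C_{\rm reg}(\mathcal R)$. Along $\Gamma$ we have
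$$\mathcal R-\mathcal R_{\rm I}=(K_1+o(1))Z_-,\qquad \mathcal C-\mathcal C_{\rm reg}(\mathcal R)=(K_2+o(1))Z_+,\tag{4.3}$$
where $K_2\ne0$ because the map is a diffeomorphism. The constants $K_1$ and $K_2$ belong to the type I solution, so they are the same for both branches.

Insert (3.12) in (4.3) and integrate (4.2) from $\mathcal R_{\rm I}$. The analytic terms give $F_{\rm reg}$. The remainder is the singular term in (1.3), with
$$\mathcal A_i=\pm\frac{\mathcal N_dK_2\,a_i}{(1+\delta)\,\mathcal R_{\rm I}^{1+d/2}\,|K_1|^\delta},\qquad \mathcal A=\frac{\mathcal N_dK_2\,r}{(1+\delta)\,\mathcal R_{\rm I}^{1+d/2}\,K_1^\delta\,\omega_-}.\tag{4.4}$$
The sign is that of $\mathcal R-\mathcal R_{\rm I}$ on branch $i$. Thus $\mathcal A_{\rm II}$ and $\mathcal A$ are non-zero, and $\mathcal A_{\rm III}/\mathcal A_{\rm II}=-a_{\rm III}/a_{\rm II}$ depends only on $d$ and $b$. The errors inherit the differentiability stated after (3.12). This proves Result 2.

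**Comparison with the linear analysis.** In [1], $\mathcal F_1$ is the difference between the slopes $d\mathcal C/d\mathcal R$ of the two branches at the type I point. Both branches arrive along the same slow mode, so these slopes are equal. The powers $(\mathcal R-\mathcal R_{\rm I})^j$ with $2\le j<\delta$, which a linear analysis omits, are larger than the singular term in $\mathcal C$. Equation (4.3) shows that they also agree on the two sides.

## 5 Potentials with a continuous transition

### 5.1 Variation along the family of solutions

The action (4.1) is the length of a timelike curve in the metric $\Omega^2(dA^2-d\varphi^2/c^2)$. This is the usual Jacobi–Maupertuis principle. We will show that the geodesics of our family never focus.

Vary a solution within the family at fixed $A$ and $\kappa$, and let $J$ and $\vartheta$ be the variations of $\varphi$ and $\theta$. The variation of $\log[w/(1-w)]$ is $2hJ/c$, so
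$$\partial_AJ=-c(1-x^2)\vartheta,\qquad \partial_A\vartheta=\Big[h'w+\frac{2h}c(h-x)w(1-w)\Big]J-(d-1+w)(1-x^2)\vartheta.\tag{5.1}$$
Introduce the normal displacement $j=\Omega J\cosh\theta$ and its growth rate
$$q=\cosh\theta\;\partial_A\log|j|=\frac{d-1+w-c\vartheta/J}{\cosh\theta},\tag{5.2}$$
where we used $\partial_A\log\Omega=d-1+w-hwx$. Equations (2.3) and (5.1) give
$$\cosh\theta\;\partial_Aq=-q^2+Gq-Q,\tag{5.3}$$
with
$$Q=ch'w+2(h^2-1)w(1-w),\qquad G=(d-1+w)\cosh\theta-hw\sinh\theta.$$
For $|h|\le d$ we have $G\ge\sqrt{(d-1+w)^2-h^2w^2}$. Neither $Q$ nor this bound depends on $\theta$, which is what makes a pointwise criterion possible.

### 5.2 Proof of the criterion

Set $d=4$, so that $c^2=24$. Condition (1.4) is equivalent to
$$ch'\le4(1-h^2/6).\tag{5.4}$$
Since $h(0)=0$, it implies $h^2\le6$. Thus $b\le1/2$ and $\delta\ge2$.

**A bound on the focusing term.** We claim that $Q\le2G-4$. By (5.4), it suffices to show that
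$$4w(1-h^2/6)+2(h^2-1)w(1-w)\le2\sqrt{(3+w)^2-h^2w^2}-4.\tag{5.5}$$
The left-hand side is affine in $h^2$ and the right-hand side is concave, so we only need to check $h^2=0$ and $h^2=6$.

At $h^2=0$ the inequality is $w^2\le1$. At $h^2=6$ it is $25z^2+15z-5\le w$, where $z=w(1-w)$. For $w\le1/3$ we have $z\le2/9$, and the left-hand side is negative. For $w\ge1/3$ we use $z\le1/4$, and the left-hand side is at most $5/16<w$.

**Absence of focusing.** Extend $V$ temporarily to $\varphi<0$ as an even function. The bound still holds, and solutions of (2.3) exist for all $A$. From (5.3),
$$\cosh\theta\;\partial_A(q-2)\ge(q-2)(G-q-2).\tag{5.6}$$
So $q>2$ is preserved while $J\ne0$. But then $|j|$ increases, and $J$ cannot reach zero.

We check that $q>2$ as $A\to-\infty$.

- For type III, $J\to1$ and $\vartheta\to0$, so $q\to3$.
- For type II, equation (2.7) shows that $J$ tends to a non-zero constant, and $\vartheta\to0$. So $q\to\sqrt{16-h_\infty^2}>2$.
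- For type I, the tangent to the family is the slow mode $J\sim e^{-\lambda_-A}$. So $q\to\lambda_+\cosh\theta_{\rm I}>2$, because $\lambda_+=3\delta/(1+\delta)\ge2$.

Hence $J$ never vanishes, for any solution and any $A$.

**Monotonicity of the curvature.** By Section 3.4 the family is a $C^1$ curve, which starts at the AdS solution $\varphi\equiv0$. Oriented away from AdS, it has $J>0$ throughout. Every other solution therefore stays at $\varphi>0$, and the extension of $V$ plays no role.

For $\varphi>0$, the condition $x>0$ is preserved by (2.3). So $\varphi$ decreases to a limit and $w\to1$. The limit must be zero, since otherwise $x$ would tend to a positive constant. All solutions thus reach the UV fixed point.

In the UV, $q>2$ gives $\partial_A\log J\ge-2-o(1)$. Since $\Delta_+>2$, the variation $J$ contains the source mode $e^{-\Delta_-A}$, with a positive coefficient. So $\varphi_-$ increases from zero along the family, with non-vanishing derivative.

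The flat solution is a limit of type II solutions, so it has $\varphi\ge0$. For this solution $J=-\partial_A\varphi$ solves (5.1), with the same initial value of $q$ as for type II. The same argument then gives $\varphi>0$ and $\varphi_->0$. This establishes (A3).

By (2.4), $\mathcal R$ decreases from $\infty$ to $0$ along $\Gamma$, with non-vanishing derivative. So $\Gamma$ is a graph without vertical tangents, and Section 4.3 gives Result 3.

### 5.3 Two examples

**A family realizing every order.** Take
$$V=-\frac{12}{\ell^2}\cosh^{2b/\gamma}(\gamma\varphi),\qquad 24\,b\gamma=\Delta_-(4-\Delta_-)<4.\tag{5.7}$$
Then $ch'=24b\gamma\,(1-h^2/h_\infty^2)$, and (5.4) holds for all $b\le1/2$ and $0<\Delta_-<2$.

As $b$ decreases from $1/2$ to $b_{\rm c}$, the exponent $\delta$ covers $[2,\infty)$. At $b=1/2$, where the uplift is eleven-dimensional, the singular term is $(\mathcal R-\mathcal R_{\rm I})^3\log|\mathcal R-\mathcal R_{\rm I}|$.

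**The potential of [1].** The parameters $\ell=1$, $V_\infty=-1$, $\Delta_-=3/2$ and $b=0.47$ used there give
$$v\equiv-V=10+\beta\varphi^2+2\cosh(2b\varphi),\qquad \beta=\tfrac{15}8-4b^2=0.9914.\tag{5.8}$$
We verify (1.4) on two intervals.

For $\varphi\ge3/2$, the function $v''-2bv'=2\beta(1-2b\varphi)+8b^2e^{-2b\varphi}$ is decreasing. At $\varphi=3/2$ it is less than $-0.81+0.44<0$. Since $6b=2.82<2\sqrt2$, we get
$$3vv''\le2.82\,vv'\le v^2+2v'^2.$$

For $0\le\varphi\le3/2$, we have $\cosh(2b\varphi)-1\le0.53\,\varphi^2$, $v<17$ and $v'\ge3.75\,\varphi$. Then
$$3v''-v=-\tfrac34+(24b^2-2)\big[\cosh(2b\varphi)-1\big]-\beta\varphi^2\le\varphi^2,$$
so $v(3v''-v)\le17\varphi^2\le2v'^2$.

Result 3 therefore applies. Here $\delta\approx3.85$, so $F$ has four continuous derivatives and the transition is of **fifth order**.

The jump $F''_{\rm III}-F''_{\rm II}\approx-7.1$ estimated in [1] must then be an error of the fit. For scale, the values $(\mathcal R_{\rm I},\mathcal C_{\rm I})\approx(0.1664,-0.1265)$ quoted there make the term $-6\mathcal C/\mathcal R^4$ in $F''$ about $990$.

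## 6 Discussion and outlook

For $d=3,4$, the free energy is singular at some curvature for every potential in the class considered. Apart from the degenerate case of a vertical tangent, a continuous transition has an order fixed by the IR exponent alone. The rest of the potential determines whether the transition is continuous, where it occurs, and its overall amplitude.

Several questions remain open. When $\Gamma$ is not a graph, we have shown that $F$ is not continuously differentiable, but we have not located the resulting transition. Condition (1.4) is only sufficient, and it does not reach the interval $1/2<b<b_{\rm E}\approx0.516$. Lemma 2 uses $d\le4$, and we do not know whether both amplitudes can vanish at once in higher dimensions. Finally, the order grows without bound as $b\to b_{\rm c}$. This suggests, but does not prove, that the continuous transitions found at $b=b_{\rm c}$ in [2] are of infinite order.

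## Appendix A: Positivity of the Taylor coefficients

Define
$$a=\frac{n-1}2,\qquad \epsilon_1=\frac\eta{1-\eta},\qquad \epsilon_2=\frac{2\eta}{1+\eta},\qquad \nu=\frac\mu{1+\mu}.$$
From $L(1-\eta^2)=a(1+\mu)$ we get $\nu=a\epsilon_1\epsilon_2$. The first bound in (3.6) gives $a\epsilon_1<1$, and clearly $\epsilon_2<1$.

Substituting (3.8) in (3.7) gives
$$(1-\nu s)\,s\,(1-y)\,y'=a(1-\epsilon_2y)\big[(1+\epsilon_1)s-(1+\epsilon_1s)y\big].\tag{A.1}$$
At first order,
$$y_1=\frac{a(1+\epsilon_1)}{a+1}>a\epsilon_1.\tag{A.2}$$
Let $Y_j=\sum_{i=1}^{j-1}y_iy_{j-i}$. For $j\ge2$, equation (A.1) gives
$$(j+a)y_j=\Big(\frac j2+a\epsilon_2\Big)Y_j-\frac{j-3}2\,\nu Y_{j-1}+\big[\nu(j-2)-a(\epsilon_1+\epsilon_2)\big]y_{j-1}.\tag{A.3}$$
For $j=2$ this reads $(a+2)y_2=y_1B$, where
$$B\equiv(1+a\epsilon_2)y_1-a(\epsilon_1+\epsilon_2)=\frac{a(1-a\epsilon_1)(1-\epsilon_2)}{a+1}>0.\tag{A.4}$$
So $y_2>0$.

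We now show by induction that $y_j\ge\nu y_{j-1}$ for all $j\ge3$. If $j\ge4$, the induction hypothesis gives $Y_j\ge\nu Y_{j-1}$. Indeed, $2y_1y_{j-1}\ge2\nu y_1y_{j-2}$, and $y_iy_{j-i}\ge\nu y_iy_{j-1-i}$ for $2\le i\le j-3$.

The first two terms on the right of (A.3) therefore sum to at least
$$\big(\tfrac32+a\epsilon_2\big)Y_j\ge(3+2a\epsilon_2)\,y_1y_{j-1}.$$
For $j=3$ this holds with equality. Using (A.4), and then (A.2),
$$(j+a)y_j\ge\big[(2+a\epsilon_2)y_1+\nu(j-2)\big]y_{j-1}\ge\big[(2+a)a\epsilon_1\epsilon_2+\nu(j-2)\big]y_{j-1}=\nu(j+a)y_{j-1}.$$
This closes the induction, so all $y_j$ are positive.

## Appendix B: Normal form with subleading terms

We prove Lemma 3. Call a function *small* if it and all its $\varphi$-derivatives decay exponentially as $\varphi\to\infty$.

Subtract the exact type I solution from $(x,w)$ and apply the normalizing map of the frozen system. By (A2), the equations become
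$$\partial_\varphi Z=P(Z)+E(\varphi,Z),\qquad E(\varphi,0)=0.\tag{B.1}$$
Here $P$ is the frozen normal form, with linear part $M$. The error $E$ is analytic in $Z$, and small uniformly on a fixed complex ball.

**Terms of low degree.** For a constant matrix $\mathcal L$ and a small function $g$, the equation $\psi'+\mathcal L\psi=g$ has a small solution. One integrates from $\varphi_1$ on the spectral subspace where the eigenvalues have positive real part, and from infinity on its complement.

The change of variables $Z\to(1+\psi)Z$ removes the linear part $E_1$ of $E$ if
$$\psi'-[M,\psi]=E_1(1+\psi).$$
For large $\varphi_1$, the integration just described makes this a contraction in an exponentially weighted norm.

For $l\ge2$, take $Z\to Z+\psi(\varphi,Z)$ with $\psi$ homogeneous of degree $l$. It removes the part $E_l$ of degree $l$ if
$$\partial_\varphi\psi+D\psi\cdot MZ-M\psi=E_l,$$
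which is again an equation of the form above.

Each step changes the higher terms only by small amounts. After finitely many steps, $E=O(e^{-\sigma'\varphi}|Z|^K)$ for some $\sigma'>0$, with $K\,{\rm Re}\,\omega_->{\rm Re}\,\omega_+$.

**The remainder.** Let $\Phi_t$ be the flow of $P$. Its explicit form gives $\|D\Phi_t\|\lesssim(1+t)e^{t\,{\rm Re}\,\omega_+}$ on the ball, for $t\ge0$.

Let $Z(\varphi')$ be the solution of (B.1) passing through $Z$ at $\varphi$. For a small enough ball and large enough $\varphi_1$,
$$|Z(\varphi')|\lesssim|Z|\,e^{-({\rm Re}\,\omega_--\varepsilon)(\varphi-\varphi')},\qquad\varphi_1\le\varphi'\le\varphi,$$
with $\varepsilon>0$ as small as we wish. Define
$$\Psi(\varphi,Z)=\Phi_{\varphi-\varphi_1}\big(Z(\varphi_1)\big)=Z-\int_{\varphi_1}^{\varphi}D\Phi_{\varphi-\varphi'}\big(Z(\varphi')\big)\,E\big(\varphi',Z(\varphi')\big)\,d\varphi'.\tag{B.2}$$
By construction, $\Psi$ obeys $\partial_\varphi\Psi=P(\Psi)$ along every solution of (B.1).

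The integrand is bounded by a constant times $e^{-\varepsilon'(\varphi-\varphi')}e^{-\sigma'\varphi'}|Z|^K$, for some $\varepsilon'>0$. So $\Psi-Z$ decays exponentially, uniformly on the ball, and $\Psi$ is invertible on a fixed smaller ball.

Cauchy estimates give the same decay for the $Z$-derivatives. The identity $\partial_\varphi\Psi=P(\Psi)-D\Psi\cdot(P+E)$, with the derivative now taken at fixed $Z$, extends it to the $\varphi$-derivatives. Thus $\Psi$ provides the coordinates of Lemma 3.
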